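\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[On parabolic normalizers of unipotent subgroups]{On the field of
definition of parabolic normalizers of unipotent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a split reductive group $G$ over a field $k$ of any characteristic $p>0$,
we find all extensions $l/k$ such that Weisfeiler's theorem on normalizers
holds for the unipotent subgroups of $G(k)$ with parabolic subgroups defined
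over $l$. For simply connected groups, split or not, $l=k^{1/p}$ always
suffices. For unipotent subgroup schemes we find the least power of Frobenius
after which the Borel--Tits theorem holds.
\end{abstract}

\maketitle

Answering a question of Pyatetskii--Shapiro, Weisfeiler \cite{W} showed that if
a unipotent subgroup of a semisimple group is the unipotent radical of its
normalizer, then this normalizer is parabolic. For groups of points over a field
$k$ of characteristic $p>0$, the parabolic subgroup is defined over the perfect
closure of $k$ (Borel and Tits \cite{BT}). It is defined over $k$ if $p$ is not
a torsion prime (Tits \cite{T1}), or if the group is simply connected and
$[k:k^p]\le p$ (Gille \cite{Gi}). In general it is not defined over $k$, and we
determine which extensions are needed.

Let $G$ be a connected reductive $k$-group. Let $a$ be the $p$-part of the
exponent of the fundamental group of its derived group. Put $b=4$ if $p=2$ and
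$G$ has a component of type $E_7$ or $E_8$. Otherwise put $b=p$ if $G$ has a
component in the list
\begin{gather*}
B_n\ (n\ge3),\ D_n\ (n\ge4),\ G_2,\ F_4,\ E_6\quad(p=2);\\
F_4,\ E_6,\ E_7,\ E_8\quad(p=3);\qquad E_8\quad(p=5),
\end{gather*}
and $b=1$ if it has none. Thus $a=b=1$ means that $p$ is not a torsion prime. In
that case put $q=1$, and in all other cases put $q=\max(a,p)$.

We write $F^n$ for the field of $n$-th powers in $F$ when $n$ is a power of $p$,
and $F_s$ for the separable closure. A subgroup $H$ of $G(k)$ is
\emph{unipotent} if its elements are; it is then a nilpotent $p$-group. It is
\emph{radical} if, moreover, it contains every normal unipotent subgroup of
$N_{G(k)}(H)$.

\begin{thm}\label{t1}
Let $l$ be any extension of $k$. Suppose that
\[
k\subset l^q,\qquad\text{or}\qquad a=1\ \text{ and }\ k\subset l^b(t)\ \text{
for some }t\in l.\tag{$*$}
\]
Then the following statements hold.
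\begin{enumerate}
\item[(a)] For every radical $H\subset G(k)$ there is a parabolic $l$-subgroup
$P$ such that
\[
N_{G(k)}(H)=G(k)\cap P(l),\qquad H=G(k)\cap R_u(P)(l).
\]
\item[(b)] For every unipotent $H\subset G(k)$ there is a parabolic
$l$-subgroup $P$ such that $N_{G(k)}(H)\subset P(l)$ and $H\subset R_u(P)(l)$.
\item[(c)] Every unipotent element of $G(k)$ lies in the unipotent radical of a
parabolic $l$-subgroup.
\end{enumerate}
Conversely, if $G$ is split, then each of {\rm(a), (b), (c)} implies $(*)$.
\end{thm}

The three results quoted above are the cases in which $l$ is perfect or $l=k$.
The theorem replaces the perfect closure by $k^{1/q}$, and hence by $k^{1/p}$
for all simply connected groups, whatever their rank and however imperfect $k$
is.

The same exponent governs subgroup schemes. The point of the next theorem lies
in the torsion primes, where the statement without Frobenius is false. Lie
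algebra analogues in good characteristic are proved in \cite{PS} and \cite{J}.

\begin{thm}\label{t2}
Let $N$ be a closed subgroup scheme of $G$, let $H$ be a normal unipotent
subgroup scheme of $N$, and let $\phi\colon G\to G^{(q)}$ be the $q$-th power
Frobenius homomorphism. Then there is a parabolic $k$-subgroup $P$ of $G^{(q)}$
with $\phi(N)\subset P$ and $\phi(H)\subset R_u(P)$. For no split $G$ and no
field $k$ can $q$ be replaced by a smaller power of $p$.
\end{thm}

As in \cite{Gi}, we pass through Galois cohomology; the main step is
Lemma~\ref{torsor}. Split groups are regarded as defined over $\Fp$, with split
maximal torus $T$ and Weyl group $W$. The first lemma is Kempf's argument
\cite{K}; compare \cite[\S3]{BT}.

\begin{lem}\label{kempf}
Let $F\supset k$ be separably closed. Let $H$ be a subgroup of $G(F)$, or a
subgroup scheme of $G_F$, lying in the unipotent radical of a Borel
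$F$-subgroup. One can attach to $H$ a parabolic $F$-subgroup $P(H)$ with
$H\subset R_u(P(H))$, compatibly with conjugation by $G(F)$ and with the
$k$-automorphisms of $F$.
\end{lem}

\begin{proof}
Fix a faithful representation $G\subset\GL(V)$ over $k$. Let $J$ be the least
linear subspace of $\End(V_F)$ containing $H-1$. Call a fractional cocharacter
$\lambda$ of $G_F$ admissible if $J$ lies in the sum of its weight spaces of
weights $\ge1$. Such $\lambda$ exist by hypothesis, and they satisfy
$H\subset R_u(P_\lambda)$.

Let $|\lambda|^2$ be the sum of the squares of the weights of $\lambda$ on $V$.
The admissible cocharacters of a maximal torus form a rational polyhedron,
determined by the set of weights that occur in $J$. Only finitely many such sets
are possible, so $|\lambda|$ attains a minimum.

Let $\lambda,\lambda'$ both be minimal. The group $P_\lambda\cap P_{\lambda'}$
contains a maximal torus. Conjugation of $\lambda$ by $P_\lambda(F)$ preserves
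admissibility, and likewise for $\lambda'$, so we may move both into this torus.
Then they are equal by strict convexity. Thus $P(H)=P_\lambda$ is independent of
$\lambda$, and the compatibilities follow.
\end{proof}

The next proof uses the ``going down'' method of Koll\'ar and Szab\'o \cite{KS}.

\begin{lem}\label{fix}
Let a unipotent group scheme $H$ act on a projective variety $X$ over a
separably closed field $F$ of characteristic $p$. Suppose that the twist of $X$
by any $H$-torsor over any extension of $F$ has a closed point of degree prime
to $p$. Then $H$ fixes a point of $X(F)$.
\end{lem}

\begin{proof}
Embed $H$ in a unitriangular group $U$. This group is open in $\mathbb P(V)$,
where $V$ is the algebra of triangular matrices with scalar diagonal, and $H$
acts linearly on $V$ from the left. Apply the hypothesis to the generic fibre of
$U\to H\backslash U$. We get an integer $m$ prime to $p$ and an equivariant
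rational map $f$ from $\mathbb P(V)$ to the Hilbert scheme $\mathrm{Hilb}^m(X)$.

By schematic density, the identity $f(hv)=hf(v)$ holds on the whole open
subscheme of $H\times\mathbb P(V)$ where both sides are defined. As $H$ is
unipotent, $V$ has a stable hyperplane $V'$. As the Hilbert scheme is proper,
$f$ is defined at the generic point of $\mathbb P(V')$. Restricting repeatedly,
we reach a fixed $F$-point, that is, an $H$-stable subscheme $Z\subset X$ of
degree $m$.

The $p$-group $\pi_0(H)$ permutes the components of $Z$, so some stable
component $\operatorname{Spec}A$ has degree prime to $p$. Its residue field is
purely inseparable over $F$, hence equal to $F$. The maximal ideal of $A$ is
then the kernel of the trace $A\to F$. So it is $H$-stable, and it defines a
fixed point.
\end{proof}

We shall often use the following fact. Let $\tilde M\to M$ be a central isogeny
of split semisimple groups whose kernel is killed by a power $e$ of $p$. For any
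field $F$ of characteristic $p$, the group $\tilde M(F)$ embeds in $M(F)$, and
together with the $F$-points of a split maximal torus it generates $M(F)$. Hence
\begin{equation}\label{lift}
M(F)\subset\tilde M(F^{1/e}).
\end{equation}
In particular $\SL_p(F)$ is the kernel of
$\det\colon\PGL_p(F)\to F^\times/F^{\times p}$. Let $c_x\in\PGL_p$ be the class
of the companion matrix of $X^p-x$. Then $c_x^p=1$ and $\det c_x=x$.

\begin{lem}\label{pgl}
Let $L$ be a field of characteristic $p$ whose absolute Galois group $\Gamma$ is
pro-$p$. Let $t\in L\setminus L^p$ and $K=L^p(t)$. Let
$m,m'\colon\Gamma\to\PGL_p(K_s)$ be cocycles. Suppose that
\begin{enumerate}
\item[(i)] $\det m=\det m'$ in $K_s^\times/K_s^{\times p}$, or
\item[(ii)] $p$ is odd and $\det m=\det m'$ in
$\Theta=K_s^\times/L_s^{\times p}$.
\end{enumerate}
Then $m'_\sigma=g^{-1}m_\sigma\sigma(g)$ for some $g\in\SL_p(L_s)$.
\end{lem}

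\begin{proof}
Put $\theta=t^{1/p}$ and $R=K^{1/p}=L(\theta)$, so that $[R:L]=p$. Let $A$ be
the central simple $K$-algebra defined by $m$.

(i) The cocycle $m'm^{-1}$ defines a class in
$H^1(K,\SL_1(A))=K^\times/\mathrm{Nrd}\,A^\times$. By \eqref{lift}, $R$ splits
$A$. So every $x=N_{R/L}(x^{1/p})\in K^\times$ is a reduced norm of $A_L$, and
the class dies over $L$.

(ii) Let $\mathcal P\subset\PGL_p(L_s)$ consist of the elements with determinant
in $\Theta$. For $x\in K_s^\times$ let $\iota(x)$ be the class of multiplication
by $x^{1/p}$ on $L_s(\theta)$, in the basis $1,\theta,\dots,\theta^{p-1}$. Then
$\iota$ is a $\Gamma$-equivariant section of $\det$, and
$\mathcal P=\SL_p(L_s)\rtimes\iota(\Theta)$. It suffices to show that $m$ is
cohomologous in $\mathcal P$ to a cocycle with values in $\iota(\Theta)$.
Indeed, it is then equivalent under $\SL_p(L_s)$ to $\iota(\det m)$, and the
same applies to $m'$.

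Since $\Gamma$ is pro-$p$, the algebra $A$ is cyclic. So we may assume
$m_\sigma=c_x^{\chi(\sigma)}$ with $x\in K^\times$ and
$\chi\colon\Gamma\to\Fp$. Put $y=x^{1/p}\in R$.

If $y\in L$, then $c_x$ is conjugate to $c_1$ by $\diag(1,y,\dots,y^{p-1})$,
whose determinant $x^{(p-1)/2}$ lies in $K$. The cocycle $c_1^\chi$ takes values
in $\SL_p$, so it is trivial there.

If $y\notin L$, then $c_x$ is conjugate to $\iota(x)$ by the transition matrix
between the bases $(y^i)$ and $(\theta^i)$ of $R$ over $L$. The Wronskian of
$1,y,\dots,y^{p-1}$ with respect to $d/d\theta$ is
$(dy/d\theta)^{p(p-1)/2}\prod_{i<p}i!$. Dividing by the Wronskian of the
$\theta^i$, we find that the transition matrix has determinant
$(dy/d\theta)^{p(p-1)/2}$. This lies in $R^p=K$, because $p$ is odd.
\end{proof}

\begin{lem}\label{torsor}
Let $G$ be split and let $L$ be a field of characteristic $p$. Suppose that
\[
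{\rm(I)}\ \ K=L^q,\qquad\text{or}\qquad{\rm(II)}\ \ a=1\text{ and }K=L^b(t),\
t\in L.
\]
Then every $G$-torsor over $K$ becomes trivial over a finite extension of $L$ of
degree prime to $p$.
\end{lem}

\begin{proof}
Passing to the fixed field of a Sylow subgroup, we may assume that the common
absolute Galois group $\Gamma$ of $K$ and $L$ is pro-$p$. We must show that
every cocycle $z\colon\Gamma\to G(K_s)$ becomes trivial in $G(L_s)$.

A torsor is trivial if and only if its flag variety has a rational point. By
Hilbert's Theorem 90, $z$ comes from the derived group $\tilde G/\pi$, with
$\tilde G$ simply connected. This group maps, without change of flag variety, to
the product of the simple groups $\tilde G_i/\pi_i$, where $\pi_i$ is the
projection of $\pi$. The numbers $a,b,q$ of each factor divide those of $G$.
Also, the prime-to-$p$ part of $\pi_i$ has trivial $H^2$. So, enlarging $K$ if
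necessary, we may assume that $G=\tilde G/\pi$ is simple and that $\pi$ has
exponent $a$.

If $b=1$, then $G(K_s)\subset\tilde G(L_s)$ by \eqref{lift}. The flag variety of
any $\tilde G$-torsor has a zero-cycle whose degree is divisible only by torsion
primes of $\tilde G$ \cite{Gr,D}. Hence $H^1(L,\tilde G)=1$. From now on $b>1$.
In case (II) we may assume $t\notin L^p$, since otherwise (I) applies.

\smallskip
\emph{Orthogonal groups, $p=2$.} A torsor under $\SO_n$ or $\Spin_n$ gives a
quadratic form of dimension $n$ over $K$. Take a subspace of dimension
$d=\lceil n/2\rceil$ on which the polar form vanishes. On it the quadratic form
is $\sum\gamma_ix_i^2$ with $\gamma_i\in K$.

If $K=L^2$, this is the square of a linear form over $L$, so there is a totally
singular subspace of dimension $d-1$. Its stabilizer in $\SO_n$ has Levi factor
$\GL_{d-1}$ or $\GL_{d-1}\times\GL_1$. If $K\subset L^2(t)$, the form is
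$f^2+tg^2$ with $f,g$ linear over $L$, so there is a totally singular subspace
of dimension $d-2$. Its stabilizer in $\Spin_n$ has a Levi factor whose derived
group is a product of special linear groups. These parabolic subgroups have
trivial $H^1$, which settles $\SO_n$ and $\Spin_n$.

For $\PSO_{4m+2}$ we have $q=4$, and \eqref{lift} reduces us to $\SO_{4m+2}$
over $K^{1/2}=L^2$. For $G_2$, the same argument makes the octonion norm
isotropic, so the octonion algebra splits.

\smallskip
\emph{Reduction to a subsystem.} The twisted group has a maximal torus over $K$,
so we may assume that $z$ takes values in $N_G(T)(K_s)$. The image of $\Gamma$
in $W$ is a $p$-group. It can therefore be conjugated into any subgroup of index
prime to $p$ (compare \cite{T2}). For $p=2$ this reduces $F_4$ to $\Spin_9$
(index $3$), and $E_6$ to a Levi subgroup of type $D_5$ (index $27$), hence to
$\Spin_{10}$. For $p=3$ it reduces $E_7$ to the simply connected $E_6$ (index
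$56$).

In all remaining cases $q=p$, and there is a closed subsystem $\Psi$ of full
rank and of type $nA_{p-1}$ whose number of $W$-conjugates is prime to $p$:
\[
\begin{array}{c|ccc|ccc|c}
p&2&2&2&3&3&3&5\\
G&D_{2m}&E_7&E_8&F_4&E_6&E_8&E_8\\ \hline
n&2m&7&8&2&3&4&2\\
\text{conjugates}&(2m-1)!!&135&2025&16&40&11200&12096
\end{array}
\]
So we may assume that $\Gamma$ maps to the stabilizer $W(\Psi)\rtimes W_1$ of
$\Psi$, where $W_1$ preserves a base of $\Psi$. Let $M\supset T$ be the subgroup
with root system $\Psi$. Its simply connected cover $\tilde M$ is a product of
$n$ copies of $\SL_p$.

The order of $T(\Fp)$ is prime to $p$, so the image of $\Gamma$ in $W_1$ lifts
to a $p$-subgroup $\Omega$ of $N_G(T)(\Fp)$. The group of $\Fp$-automorphisms of
$\SL_p$ preserving a Borel subgroup and a maximal torus in it also has order
prime to $p$. Hence we may identify the factors of $\tilde M$ so that $\Omega$
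simply permutes them. Now $z_\sigma=m_\sigma\omega_\sigma$, where
$\omega\colon\Gamma\to\Omega$ is a homomorphism and $m$ is a cocycle in $M(K_s)$
for the action of $\Gamma$ twisted by $\omega$. We use this twisted action below.

\smallskip
\emph{Case {\rm(I)}.} By \eqref{lift}, $m$ takes values in $\tilde M(L_s)$. It
is trivial there, by Shapiro's lemma and $H^1(\SL_p)=1$. So $z$ is cohomologous
to $\omega$ over $L$. But the $p$-subgroup $\Omega$ of $G(\Fp)$ lies in a Borel
subgroup defined over $\Fp$, so $\omega$ is trivial.

\smallskip
\emph{Case {\rm(II)}.} Here $G$ is simply connected, and either $b=p$ is odd or
$b=4$. Put $L_1=L^{b/p}(t)$, so that $K=L_1^p(t)$. Put $F=(L_1)_s$ and
$\Theta=K_s^\times/F^{\times p}$.

Let $D$ be the $F^p$-derivation of $K_s=F^p(t)$ with $Dt=t$. We claim that the
maps $1\mapsto t$ and $u\mapsto Du/u$ give an exact sequence of $\Gamma$-modules
\begin{equation}\label{dlog}
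0\to\Fp\to\Theta\to K_s/F^p\to0.
\end{equation}
Exactness in the middle holds because the eigenvectors of $D$ are the
$F^p$-multiples of the $t^i$. For $f\in K_s$, Jacobson's formula gives
\[
(D-f)^p-(D-f)=f-D^{p-1}f-f^p\in F^p.
\]
As $F^p$ is separably closed, the operator $D-f$ has an eigenvector $u$ with
eigenvalue in $F^p$. Then $Du/u\equiv f$, which proves the claim.

Let $Y\subset\Fp^{\,n}$ be the quotient of the cocharacter lattice of $T$ by the
coroot lattice of $\Psi$. Then $M(K_s)$ is the subgroup of the product of $n$
copies of $\PGL_p(K_s)$ on which $\det$ takes values in $Y\otimes K_s^\times$.
By Hilbert's Theorem 90, $H^1(\Gamma,Y\otimes(K_s/F^p))=0$. So \eqref{dlog}
shows that $H^1(\Gamma,Y)\to H^1(\Gamma,Y\otimes\Theta)$ is surjective. Since
$M(K_s)$ maps onto $Y\otimes\Theta$, we may replace $m$ by a cohomologous
cocycle and assume that
\[
\det m_\sigma=\chi(\sigma)\otimes t\quad\text{in }Y\otimes\Theta,
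\]
where $\chi=(\chi_1,\dots,\chi_n)$ is a cocycle in $Y$.

The cocycle $m'_\sigma=c_t^{\chi(\sigma)}:=(c_t^{\chi_i(\sigma)})_i$ in $M(K_s)$
has the same determinant in $Y\otimes\Theta$. We apply Lemma~\ref{pgl} to each
factor and its stabilizer in $\Gamma$. For odd $p$ we use part (ii) for
$K\subset L$. For $p=2$ we use part (i) for $L_1=L^2(t)\subset L$. By Shapiro's
lemma, $m$ and $m'$ are equivalent under $\tilde M(L_s)$. It remains to show
that $z'=m'\omega$ is trivial.

Let $\nu$ be the sum of the positive coroots of $\Psi$; it is fixed by $\Omega$.
Choose $\tau$ with $\tau^{2p}=t$. Since $\Gamma$ is pro-$p$ and $t\notin K^p$,
we have $\tau^j\in K$ if $b\mid j$, and $\tau^j\notin K_s$ otherwise. In each
factor $\nu(\tau)=\diag(\tau^{p-1},\tau^{p-3},\dots,\tau^{1-p})$, and this
conjugates $c_1$ to $c_t$. Hence
\[
z'_\sigma=\nu(\tau)\,n_\sigma\,\nu(\tau)^{-1},\qquad
n_\sigma=c_1^{\chi(\sigma)}\omega_\sigma\in N_G(T)(\Fp),
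\]
and $\sigma\mapsto n_\sigma$ is a homomorphism.

Let $w_\sigma\in W$ be the image of $n_\sigma$. The element
$z'_\sigma n_\sigma^{-1}=(\nu-w_\sigma\nu)(\tau)$ lies in $T(K_s)$. So
$\nu/b-w_\sigma\nu/b$ lies in the cocharacter lattice of $T$, which is the
coroot lattice of $G$. Stabilizers in the affine Weyl group are generated by
reflections. Therefore $w_\sigma$ is a product of reflections in roots $\alpha$
with $b\mid\langle\alpha,\nu\rangle$.

Let $C\supset T$ be the connected reductive subgroup with these roots. The
$n_\sigma$ form a $p$-subgroup of $C(\Fp)$, so they lie in a Borel
$\Fp$-subgroup of $C$. Conjugation by $\nu(\tau)$ is a $K$-automorphism of $C$,
because $\alpha(\nu(\tau))\in K$ for every root $\alpha$ of $C$. So $z'$ takes
values in a Borel $K$-subgroup of the split group $C$, and is trivial.
\end{proof}

For the converse we use elements of the normalizer of a split torus, as in
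\cite{T1,Gi}. The idea of detecting them by $K_2$ is Gille's; see also
\cite{GQ}.

\begin{lem}\label{bad}
Let $G$ be split and suppose that $(*)$ fails. Then some unipotent $u\in G(k)$
lies in the unipotent radical of no parabolic $l$-subgroup. It can be chosen
conjugate over $\bar k$ to an element of $G(\Fp)$.
\end{lem}

\begin{proof}
We may assume that $G$ is semisimple. Let $\Lambda$ be the cocharacter lattice
of $T$ and $\Lambda_0$ the coroot lattice.

First let $a>1$, so that $q=a$, and take $x\in k\setminus l^a$. Let
$\lambda\in\Lambda$ generate a direct factor of order $a$ of
$\Lambda/\Lambda_0$. Let $n$ be the image of an element of $\tilde G(\Fp)$
representing a Coxeter element $w$. As $1-w$ is an isogeny of $T$, the element
$\lambda(x)n$ is conjugate to $n$ over $\bar k$, and so has finite order. Let
$u$ be its $p$-part. The cokernel of $\tilde G(l)\to G(l)$ is
$(\Lambda/\Lambda_0)\otimes l^\times$, and $u$ maps to $\lambda\otimes x\ne0$.
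On the other hand, unipotent radicals of parabolic $l$-subgroups lift to
$\tilde G$.

Now let $a=1$, so that $b>1$. Passing to a factor of $\tilde G$, we may assume
that $G$ is simple and simply connected. We first find $x,y\in k^\times$ with
\begin{equation}\label{symbol}
\{x,y\}\notin bK_2(l).
\end{equation}
Take $x\in k\setminus l^p$. If there is $y\in k\setminus l^p(x)$, then
$d\log\{x,y\}\ne0$ and \eqref{symbol} holds. Otherwise $b=4$ and
$k\subset l^2(x)$. Write $y\in k^\times$ as $\alpha^2+x\beta^2$ with
$\alpha,\beta\in l$. If $\alpha\beta\ne0$, put $\gamma=\beta/\alpha$. The
relation $\{x\gamma^2,1+x\gamma^2\}=0$ gives $\{x,y\}=2\xi$, where
\[
\xi=\{x,\alpha\}-\{\gamma,1+x\gamma^2\},\qquad
d\log\xi=\frac{dx\wedge(\alpha\,d\alpha+x\beta\,d\beta)}{xy}.
\]
The formula for $d\log\xi$ also holds with $\xi=\{x,\alpha\}$ if $\beta=0$, and
with $\xi=\{x,\beta\}$ if $\alpha=0$. The group $K_2(l)$ has no $p$-torsion
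\cite{S}. So if \eqref{symbol} never holds, then
$dx\wedge(\alpha\,d\alpha+x\beta\,d\beta)=0$ for all $y\in k$. Comparing $y$
with $y+1$ gives $dx\wedge d\alpha=0$, and then $dx\wedge d\beta=0$. Thus
$\alpha,\beta\in l^2(x)$ and $k\subset l^4(x)$, contrary to hypothesis.

We use Matsumoto's central extension of $G(l)$ by $K_2(l)$ \cite{M,BD}. It
splits over the unipotent radical of every Borel $l$-subgroup. Lifts of
$\lambda(x)$ and $\lambda'(y)$ have commutator $\pm(\lambda,\lambda')\{x,y\}$,
where $(\ ,\ )$ is the invariant form on $\Lambda$ with
$(\alpha^\vee,\alpha^\vee)=2$ for long roots $\alpha$. If $u^b=1$, the $b$-th
power of a lift of $u$ gives a well defined class $\kappa(u)\in K_2(l)/b$. This
class vanishes if $u$ lies in the unipotent radical of a parabolic $l$-subgroup.

Let $w\in W$ have order $b$, and lift it to $n\in N_G(T)(\Fp)$ of order $b$. Let
$\lambda,\lambda'\in\Lambda\cap(1-w)\Lambda_\QQ$. The elements $\lambda(x)n$,
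$\lambda'(y)n$ and $\lambda(x)\lambda'(y)n$ are all conjugate to $n$ under
$T(\bar k)$. Expand the $b$-th power of a lift of the last one, and move the
lifts of the $(w^i\lambda)(x)$ to the left of the lifts of the
$(w^j\lambda')(y)$. This gives
\[
\kappa(\lambda(x)\lambda'(y)n)-\kappa(\lambda(x)n)-\kappa(\lambda'(y)n)
+\kappa(n)=\pm r\{x,y\},
\]
where
\[
r=\sum_{0\le j<i<b}(w^i\lambda,w^j\lambda')
=\sum_{d=1}^{b-1}(b-d)(w^d\lambda,\lambda').
\]
If $r$ is prime to $p$, then by \eqref{symbol} one of these four elements has
$\kappa\ne0$, and we take it for $u$. It remains to choose $w,\lambda,\lambda'$.

If $b=2$, there is a subsystem of type $G_2$, $B_3$ or $D_4$ whose long roots
are long in $G$. Let $w$ be the element $-1$ of its Weyl group. Let
$\lambda,\lambda'$ be the coroots of two of its long roots at an angle of
$120^\circ$. Then $r=1$.

If $b>2$, there are subsystems $\Psi\subset\Phi'$ of types $2A_2\subset F_4$ or
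$3A_2\subset E_6$ for $b=3$, $2A_3+A_1\subset E_7$ for $b=4$, and
$2A_4\subset E_8$ for $b=5$. Let $\Lambda'$ be the coroot lattice of $\Phi'$.
Then $\Lambda'/\ZZ\Psi^\vee$ is cyclic of order $b$; let $\lambda\in\Lambda'$
generate it. Let $w$ be a Coxeter element of $\Psi$. It has order $b$ and fixes
no nonzero vector of $\Lambda'_\QQ$. Writing $\lambda=(1-w)\eta$ with
$\eta\in\Lambda'_\QQ$, we get $r=b(w\eta,\lambda')$.

Suppose that $p\mid r$ for all $\lambda'\in\Lambda'$. Then $v=(b/p)\eta$
satisfies $(v,\Lambda')\subset\ZZ$. So
$\langle\alpha,v\rangle\in\ZZ_{(p)}$ for all $\alpha\in\Psi$; the only possible
denominator is $2$, and it occurs only for $F_4$, where $p=3$. Hence
$(b/p)\lambda=(1-w)v\in\ZZ_{(p)}\Psi^\vee$, contrary to the choice of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume $(*)$, and let $H\subset G(k)$ be unipotent. Let $X$ be the flag variety
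of $G$. First suppose that $H$ is finite. For an extension $L$ of $l_s$, put
$K=L^q$ or $K=L^b(t)$, according to the alternative in $(*)$. Then
$K\supset k_s$, so $G$ is split over $K$ and $H\subset G(K)$. An $H$-torsor over
$L$ descends to $K$, since $L/K$ is purely inseparable. So the $G$-torsor
induced by it comes from $K$. By Lemmas~\ref{torsor} and~\ref{fix}, $H$ fixes a
point of $X(l_s)$.

An arbitrary $H$ is locally finite, so it has the same fixed locus on $X$ as one
of its finite subgroups. Thus in all cases $H$ lies in the unipotent radical of
a Borel $l_s$-subgroup. The group $P=P(H)$ of Lemma~\ref{kempf} is stable under
$\mathrm{Gal}(l_s/l)$, so it is defined over $l$. It is normalized by
$N=N_{G(k)}(H)$, so it contains $N$. This proves (b).

We deduce (a) from (b) by the argument of \cite{W}. The nilpotent group
$V=G(k)\cap R_u(P)(l)$ contains $H$, and $N_V(H)=N\cap V$ is a normal unipotent
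subgroup of $N$. If $H$ is radical, then $N_V(H)=H$, and therefore $V=H$. So
$G(k)\cap P(l)$ normalizes $H$, and equals $N$.

Next, (a) implies (c), because every unipotent element lies in a maximal
unipotent subgroup, and such a subgroup is radical. Finally, for split $G$,
statement (c) implies $(*)$ by Lemma~\ref{bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $F\supset k$ be separably closed, and let $H'\subset G_F$ be any unipotent
subgroup scheme. It acts through $\phi$ on the flag variety $X^{(q)}$ of
$G^{(q)}$. Take an $H'$-torsor over a field $L\supset F$. The twist of $X^{(q)}$
by it is the base change of the twist of $X$ along the $q$-th power map
$L\to L$. By case (I) of Lemma~\ref{torsor}, it has a closed point of degree
prime to $p$. By Lemma~\ref{fix}, $\phi(H')$ lies in a Borel $F$-subgroup, and
hence in its unipotent radical.

The variety $S=G/N$ is smooth and geometrically integral. Since $H$ is normal in
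$N$, there is a flat $S$-subgroup scheme $\mathcal H\subset G\times S$ with
fibre $gHg^{-1}$ at $gN$. Let $H'$ be its fibre over the field $k_s(S)$. By the
preceding paragraph and Lemma~\ref{kempf}, the group $P(\phi(H'))$ is defined,
and it descends to $k_s(S)$. It gives a rational map $f$ from $S_{k_s}$ to the
variety of parabolic subgroups of $G^{(q)}$.

By the compatibilities in Lemma~\ref{kempf}, $f$ commutes with $G(k_s)$ and with
$\mathrm{Gal}(k_s/k)$. As $G(k_s)$ is dense in $G$, the map $f$ is defined
everywhere. As $G\times S$ is geometrically reduced, $f$ is a $G$-equivariant
$k$-morphism. Let $P$ be its value at the base point. Then the scheme $\phi(N)$
normalizes $P$, so it lies in $P$. The inclusion
$\phi(\mathcal H)\subset R_u(f)$ holds over the generic point of $S$, hence over
all of $S$ by flatness. So $\phi(H)\subset R_u(P)$.

Now let $G$ be split, and suppose that the assertion holds over $k$ for a power
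$q'<q$ of $p$, with Frobenius map $\phi'$. Let $F=k(x,y)$, with $x,y$
indeterminates. Condition $(*)$ fails for the extension $F^{1/q'}$ of $F$. Let
$u\in G(F)$ be given by Lemma~\ref{bad}, conjugate over $\bar F$ to
$u_0\in G(\Fp)$. Take $H=\langle u_0\rangle$, and let $N$ be the
scheme-theoretic centralizer of $u_0$. We obtain $P$ and a morphism
$G/N\to G^{(q')}/P$. The element $u$ is an $F$-point of the conjugacy class
$G/N$. Its image is a parabolic $F$-subgroup of $G^{(q')}$ whose unipotent
radical contains $\phi'(u)$. Equivalently, $u$ lies in the unipotent radical of
a parabolic subgroup of $G$ defined over $F^{1/q'}$, a contradiction.
\end{proof}

\bigskip

\noindent\emph{Remark.} There need not be a smallest field satisfying $(*)$. Let
$G$ be split of type $E_8$ over $k=\Fp(x,y)$. For $p=3$ or $5$, the conclusions
of Theorem~\ref{t1} hold over $k(x^{1/p})$ and over $k(y^{1/p})$, but not over
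$k$. For $p=2$ they hold over $k(x^{1/2},y^{1/2})$ and over $k(x^{1/4})$, but
not over $k(x^{1/2})$. For groups that are not split we assert only that $(*)$
is sufficient.

\end{document}
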